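\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}

\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic IFS with a common attractor]{On holomorphic IFS with a common attractor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levin's criterion for two strongly separated holomorphic iterated function systems to have the same attractor. It rests on an elementary fact: a self-map of the attractor which is close to the identity in the Lipschitz norm preserves every cylinder, and so is the identity.
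\end{abstract}

\maketitle

\section{Introduction}

A finite family $G$ of contractions of a complete metric space is called an iterated function system (IFS). Exactly one non-empty compact set is the union of its images under the maps of $G$ \cite{hutch}; this set is the attractor $A_G$. Different systems may have the same attractor, and one would like to recognize this from the maps.

For holomorphic IFS with the strong separation condition, the question is answered by the central theorem of Levin's paper \cite[Theorem 3.8]{le24}: the attractors coincide exactly when compositions of the maps satisfy certain functional equations. Our purpose is to give a simpler, self-contained proof of this result, which is Theorem \ref{t-main} below.

The parallel question for Julia sets is studied in \cite{be, le90, lp}, and its local form in \cite{dfg, jx}. For systems of similitudes, see \cite{fw, ekm}.

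The proof in \cite{le24}, the only one we know of, depends on a general finiteness theorem for normal families of local symmetries \cite[Theorem 2.3]{le24}. That theorem is in turn obtained by adapting the argument of \cite{le90} for Julia sets. This argument, like its variant in \cite{jx}, linearizes at periodic points and constructs a flow of symmetries as a limit of rescalings.

Our proof of Theorem \ref{t-main} does not use the general finiteness theorem, and it involves no periodic points, linearization or flows. In their place stands Lemma \ref{l-rigid}. If a map sends a cylinder into itself and is nearly a translation, then a look at an extreme point shows that it moves points very little compared with the size of the cylinder. It cannot carry a point across a gap, so it preserves the cylinders of the next generation, and by induction it is the identity.

The remaining steps are shortened as well. As in \cite{le24}, following \cite{le90, lp}, we show that there are only finitely many maps $f_\bv^{-1}\circ g_\bw$ with $\bv$ suitably matched to $\bw$ (Lemma \ref{l-key}). But we match the words by inclusion of cylinders rather than by size of derivatives. This gives maps defined on the whole attractor, and both systems of equations follow at once. In the converse direction, a single inequality replaces the study of pre-periodic orbits in \cite{le24}.

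Two ingredients have relatives in the literature. Funar and Neretin \cite{fn} use gaps to prove discreteness of groups of $C^1$ diffeomorphisms of sparse Cantor sets, and Xi and Xiong \cite{xx} prove a gap property for the bi-Lipschitz constants of automorphisms of strongly separated self-similar sets. Lemma \ref{l-rigid} is a statement of the same kind. Passing to the smallest cylinder that contains a given copy of the attractor is an idea from the theory of self-similar sets; Elekes, Keleti and M\'ath\'e \cite{ekm} prove an analogue of Lemma \ref{l-key} for similitudes.

Other results of \cite{le24} need the general finiteness theorem, so we also include a short complete proof of it (Theorem \ref{t-symm} and Subsection \ref{ss-symm}). That part is independent of the rest and is closer to the earlier proofs.

\medskip

{\bf Notations.}
\begin{itemize}
\item A domain is a connected open subset of $\C$, and univalent means holomorphic and injective.
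\item $B(x,r)$ is the open disk with center $x$ and radius $r$. The distance $d(E_1,E_2)$, the diameter $\diam E$ and the inner product $\langle\cdot,\cdot\rangle$ are Euclidean.
\item A word $\bw$ over a finite set $\Lambda$ is a finite, possibly empty, sequence of its elements, of length $|\bw|$. The words of length $n$ form $\Lambda^n$, and the non-empty words form $\Lambda^*$. We write $\bw i$ for $\bw$ followed by the letter $i$.
\end{itemize}

\section{Symmetries of plane compacta}

\subsection{Compacta with definite gaps}

\begin{lemma}\label{l-rigid}
Let $A_\bw\subset\C$ be non-empty compact sets indexed by the words over $\Lambda$, with $A=A_\emptyset$. Assume that $A_\bw=\bigcup_{i\in\Lambda}A_{\bw i}$, that $\diam A_\bw\to0$ as $|\bw|\to\infty$, and that for some $c>0$
\begin{equation}\label{gap}
d(A_{\bw i},A_{\bw j})>c\diam A_\bw\quad\text{for all $\bw$ and all $i\ne j$.}
\end{equation}
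If $h:A\to A$ is such that $h-\id$ is $c$-Lipschitz, then $h=\id$.
\end{lemma}

\begin{proof}
Put $u=h-\id$ and suppose that $h(A_\bw)\subset A_\bw$, as is the case for the empty word. Given $x\in A_\bw$, let $y$ maximize $\langle\,\cdot\,,u(x)\rangle$ on $A_\bw$. Since $h(y)\in A_\bw$, we have $\langle u(y),u(x)\rangle\le0$. Therefore
$$|u(x)|^2\le\langle u(x)-u(y),u(x)\rangle\le c\,|u(x)|\diam A_\bw ,$$
that is, $|h(x)-x|\le c\diam A_\bw$. By \eqref{gap}, $h$ maps each $A_{\bw i}$ into itself. By induction $h(A_\bw)\subset A_\bw$ for all $\bw$, and as the diameters tend to zero, $h=\id$.
\end{proof}

\subsection{J-like compacta}
The material of this subsection is used only in Subsection \ref{ss-symm}.

\begin{definition}[\cite{le24}]
Let $K\subset\C$ be compact. A \emph{symmetry} of $K$ on a domain $D$ meeting $K$ is a holomorphic map $H:D\to\C$ with $H^{-1}(K)=D\cap K$. A family of symmetries on $D$ is \emph{non-trivial} if it is normal and has no constant limit function. Call $b\in K$ \emph{marked} if $g(b)=b$ and $0<|g'(b)|<1$ for some symmetry $g$. The set $K$ is \emph{J-like} relative to a domain $U$ if marked points are dense in $U\cap K$.
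\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{le24}}]\label{t-symm}
Let $K$ be a compact set without isolated points which is J-like relative to $U$. Suppose that some non-trivial family of symmetries on $U$ is infinite. Then every open set $W\subset U$ meeting $K$ contains a simply connected domain $Q$ such that a map univalent near $\overline Q$ sends $\overline Q\cap K$ onto $[0,1]\times L$, where $L\subset i\R$ is compact and non-empty.
\end{theorem}

\section{Holomorphic IFS with a common attractor: preliminaries and the main result}

\subsection{Holomorphic IFS}

\begin{definition}
A \emph{holomorphic IFS} $(G,\Omega)$ consists of a bounded domain $\Omega$ and a finite family $G=\{g_i\}_{i\in\Lambda}$ of univalent maps on $\Omega$ with $\overline{g_i(\Omega)}\subset\Omega$.
\end{definition}

By Schwarz's lemma, all $g_i$ contract the hyperbolic metric of $\Omega$ by a factor $s<1$, so $G$ has an attractor $A=A_G\subset\Omega$. As in \cite{le24}, attractors are assumed throughout to have at least two points.

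For $\bw=(i_1,\dots,i_n)$ put $g_\bw=g_{i_1}\circ\dots\circ g_{i_n}$, and let $g_\emptyset=\id$. The sets $g_\bw(A)$ are the \emph{cylinders}; those with $|\bw|=n$ cover $A$. Since each $g_i(\Omega)$ is relatively compact in $\Omega$,
\begin{equation}\label{shrink}
\diam g_\bw(\Omega)\to0\quad\text{as }|\bw|\to\infty .
\end{equation}
Every cylinder has at least two points, so $A$ has no isolated points.

\subsection{Strong separation and depth}
The \emph{strong separation condition} (SSC) says that the sets $g_i(A)$, $i\in\Lambda$, are pairwise disjoint. Distinct words of the same length then give disjoint cylinders.

A pair $(G,V)$ is a \emph{box-like restriction} if $V\subset\Omega$ is a neighborhood of $A$ and the sets $\overline{g_i(V)}$ are pairwise disjoint subsets of $V$. Under the SSC, the hyperbolic $\sigma$-neighborhood of $A$ is such a $V$ for small $\sigma$, because every point of $\overline{g_i(V)}$ is within hyperbolic distance $s\sigma$ of $g_i(A)$.

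Given a box-like restriction, define the \emph{depth} of $z\in V$ by
$$\nu(z)=\sup\{|\bw|: z\in g_\bw(V)\}\in\{0,1,\dots,\infty\}.$$
For $z\in V$ we have $g_i(z)\in g_j(g_\bw(V))$ if and only if $j=i$ and $z\in g_\bw(V)$. Hence $\nu(g_i(z))=\nu(z)+1$. Together with \eqref{shrink} this gives, for all $z\in V$ and all $\bw$,
\begin{equation}\label{depth}
\nu(g_\bw(z))=\nu(z)+|\bw|,\qquad \nu(z)=\infty\iff z\in A .
\end{equation}
In particular,
\begin{equation}\label{pull}
z\in V\ \text{ and }\ g_\bw(z)\in A\quad\Longrightarrow\quad z\in A.
\end{equation}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 3.8]{le24}}]\label{t-main}
Let $(G,\Omega_G)$ and $(F,\Omega_F)$ be holomorphic IFS with the SSC, where $G=\{g_i\}_{i\in\Lambda}$ and $F=\{f_j\}_{j\in\tilde\Lambda}$. The following are equivalent.
\begin{enumerate}
\item[(I)] $A_G=A_F$.

\item[(II)] There are finitely many pairs $(\bw^k,\bv^k)\in\Lambda^*\times\tilde\Lambda^*$, a number $m_0\in\N$, and disks $B_G\subset\Omega_G$, $B_F\subset\Omega_F$ with the following properties.

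$(G)$ For every $\bw\in\Lambda^*$ with $|\bw|\ge m_0$ there are $\bv\in\tilde\Lambda^*$ and $k$ such that
$$f_\bv\circ f_{\bv^k}^{-1}=g_\bw\circ g_{\bw^k}^{-1}\quad\text{on } g_{\bw^k}(B_G),$$
both sides being defined there, i.e.\ $g_{\bw^k}(B_G)\subset f_{\bv^k}(\Omega_F)$.

$(F)$ The same is true with the roles of $G$ and $F$ exchanged.

\item[(III)] There are box-like restrictions $(G,V_G)$ and $(F,V_F)$, finitely many pairs $(\bt^k,\bu^k)\in\Lambda^*\times\tilde\Lambda^*$, and an integer $M\ge M_*+1$, where $M_*=\max_k\max(|\bt^k|,|\bu^k|)$, with the following properties.

$(G_{fin})$ For every component $D$ of $V_G$ and every $\bt\in\Lambda^M$ there are $\bu\in\tilde\Lambda^*$ with $|\bu|\ge M_*+1$ and $k$ such that $g_{\bt^k}(D\cap A_G)\subset f_{\bu^k}(V_F)$ and
$$f_\bu\circ f_{\bu^k}^{-1}=g_\bt\circ g_{\bt^k}^{-1}\quad\text{on } g_{\bt^k}(D\cap A_G).$$

$(F_{fin})$ The same is true with the roles of $G$ and $F$ exchanged.
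\end{enumerate}
Moreover, if {\rm(I)} holds, then in {\rm(II)} one may take $B_G=B_F$ to be a disk centered at any given point of the attractor.
\end{theorem}

The proof shows slightly more than is stated in \cite{le24}: under (I), condition (III) holds for any box-like restrictions, with $\bu$ and $k$ independent of $D$.

\section{Some facts from complex analysis}

\subsection{Three classical facts}
For any domain $\Omega$ and $a\in\Omega$, the univalent maps on $\Omega$ with $\phi(a)=0$ and $\phi'(a)=1$ form a compact family under locally uniform convergence. This is a standard form of Koebe's distortion theorem, see \cite{gol}. We use it as follows.

\smallskip
{\bf (A)} \emph{Let $A\subset\Omega$ be compact and let $\phi_n$ be univalent on $\Omega$. If $0\in\phi_n(A)$ and $\diam\phi_n(A)$ stays between two positive constants, then a subsequence converges locally uniformly to a univalent map.}

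Indeed, write $\phi_n=\alpha_n\hat\phi_n+\beta_n$ with $\hat\phi_n$ normalized as above, and pass to a subsequence along which $\hat\phi_n$ converges. The hypotheses then make $\alpha_n$, $1/\alpha_n$ and $\beta_n$ bounded.

\smallskip
{\bf (B)} \emph{If univalent maps $\psi_n$ converge locally uniformly on $\Omega$ to a univalent map $\psi$, then on each compact subset of $\psi(\Omega)$ the inverses $\psi_n^{-1}$ are defined for large $n$ and converge uniformly to $\psi^{-1}$.}

This follows from Rouch\'e's theorem.

\smallskip
{\bf (C)} \emph{If $u$ is holomorphic and $|u|\le\delta$ on the $2\eps$-neighborhood of a set $A$, then $u|_A$ is $(2\delta/\eps)$-Lipschitz.}

For $|x-y|\ge\eps$ the required bound is trivial. For $|x-y|<\eps$, Cauchy's estimate gives $|u'|\le\delta/\eps$ on the segment $[x,y]$.

\subsection{Gaps in the attractor}
The next lemma is a well-known consequence of bounded distortion.

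\begin{lemma}\label{l-gap}
For a holomorphic IFS with the SSC, the cylinders $A_\bw=g_\bw(A)$ satisfy \eqref{gap} with some $c>0$.
\end{lemma}

\begin{proof}
Otherwise there are $i\ne j$ and words $\bw_n$ with
$$d(A_{\bw_n i},A_{\bw_n j})/\diam A_{\bw_n}\to0.$$
Follow $g_{\bw_n}$ by a complex affine map so that the resulting map $\phi_n$ satisfies $0\in\phi_n(A)$ and $\diam\phi_n(A)=1$. By (A), a subsequence has a univalent limit $\phi$. Then $\phi(g_i(A))$ and $\phi(g_j(A))$ are disjoint compact sets at distance zero, which is impossible.
\end{proof}

\section{Proofs of the main results}

\subsection{Theorem \ref{t-main}: the key lemma}
Let $G$ and $F$ be as in Theorem \ref{t-main}, and assume that $A_G=A_F=A$. For a word $\bw$ over $\Lambda$, let $\bv(\bw)$ be the longest word over $\tilde\Lambda$, possibly empty, such that
$$g_\bw(A)\subset f_{\bv(\bw)}(A).$$
It exists by \eqref{shrink}, since $\diam g_\bw(A)>0$, and it is unique by the SSC. Put
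$$H_\bw=f_{\bv(\bw)}^{-1}\circ g_\bw|_A:A\to A .$$

\begin{lemma}\label{l-key}
We have $|\bv(\bw)|\to\infty$ as $|\bw|\to\infty$, and there are only finitely many different maps $H_\bw$.
\end{lemma}

\begin{proof}
Fix $c>0$ for which Lemma \ref{l-gap} holds for both $G$ and $F$. By maximality of $\bv=\bv(\bw)$, the set $g_\bw(A)$ meets two different cylinders $f_{\bv j}(A)$. Hence
\begin{equation}\label{comp}
c\diam f_{\bv}(A)\le\diam g_\bw(A)\le\diam f_{\bv}(A).
\end{equation}
The left inequality and \eqref{shrink} give the first assertion.

Suppose that $H_{\bw_1},H_{\bw_2},\dots$ are pairwise different, and write $\bv_n=\bv(\bw_n)$. Choose complex affine maps $\ell_n$ such that $\ell_n(g_{\bw_n}(A))$ contains $0$ and has diameter $1$. By \eqref{comp}, fact (A) applies to both sequences
$$\phi_n=\ell_n\circ g_{\bw_n}\ \text{ on }\Omega_G,\qquad \psi_n=\ell_n\circ f_{\bv_n}\ \text{ on }\Omega_F .$$
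So we may assume that they converge to univalent maps $\phi$ and $\psi$. Since $\phi(A)\subset\psi(A)$, there is a compact neighborhood $W\subset\Omega_G$ of $A$ with $\phi(W)\subset\psi(\Omega_F)$. By (B), the maps
$$h_n=\phi_n^{-1}\circ\psi_n\circ\psi_{n+1}^{-1}\circ\phi_{n+1}$$
are defined on $W$ for large $n$ and converge uniformly on $W$ to the identity. On $A$ they satisfy
\begin{equation}\label{hn}
g_{\bw_n}\circ h_n=f_{\bv_n}\circ H_{\bw_{n+1}} .
\end{equation}

Fix a box-like restriction $(G,V)$. For large $n$ we have $h_n(A)\subset V$. The right side of \eqref{hn} takes values in $A$, so $h_n(A)\subset A$ by \eqref{pull}. By (C), $h_n-\id$ is $c$-Lipschitz on $A$ for large $n$. Lemma \ref{l-rigid} gives $h_n=\id$ on $A$, and then \eqref{hn} reads $H_{\bw_n}=H_{\bw_{n+1}}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

\emph{{\rm(I)} implies {\rm(II)} and {\rm(III)}.} We apply Lemma \ref{l-key} as stated, and also with $G$ and $F$ exchanged. Choose $m_0\ge1$ such that, in both directions, words of length at least $m_0$ are matched with non-empty words. Choose finitely many words $\bw^k$ of length at least $m_0$ which represent all the maps $H_\bw$ with $|\bw|\ge m_0$, and put $\bv^k=\bv(\bw^k)$. Thus for every $\bw$ with $|\bw|\ge m_0$ there is $k$ such that
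\begin{equation}\label{eq}
g_{\bw^k}(A)\subset f_{\bv^k}(A),\qquad g_\bw=f_{\bv(\bw)}\circ f_{\bv^k}^{-1}\circ g_{\bw^k}\quad\text{on }A.
\end{equation}
Add to the list $(\bw^k,\bv^k)$ the pairs obtained in the same way with $G$ and $F$ exchanged.

For (III), take any box-like restrictions and let $(\bt^k,\bu^k)=(\bw^k,\bv^k)$. Take $M\ge\max(m_0,M_*+1)$ so large that, in both directions, words of length $M$ are matched with words of length at least $M_*+1$. Then \eqref{eq} gives $(G_{fin})$ with $\bu=\bv(\bt)$, and its counterpart gives $(F_{fin})$.

For (II), fix $a\in A$. Let $B\subset\Omega_G\cap\Omega_F$ be a disk centered at $a$, so small that $g_{\bw^k}(B)\subset f_{\bv^k}(\Omega_F)$ for the original pairs and $f_{\bv^k}(B)\subset g_{\bw^k}(\Omega_G)$ for the added ones. Both sides of the equation in \eqref{eq} are holomorphic on $B$, and $a$ is not isolated in $A$. So the equation holds on $B$. This gives $(G)$, and likewise $(F)$, with $B_G=B_F=B$.

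\smallskip
\emph{{\rm(II)} implies {\rm(I)}.} By symmetry it suffices to prove $A_G\subset A_F$. Given $x\in A_G$, choose $\bw_n\in\Lambda^n$ with $x\in g_{\bw_n}(A_G)$. By \eqref{shrink}, $g_{\bw_n}\to x$ on $\Omega_G$. Along a subsequence, $(G)$ holds with one and the same $k$, so that
$$g_{\bw_n}=f_{\bv_n}\circ H\ \text{ on }B_G,\qquad H=f_{\bv^k}^{-1}\circ g_{\bw^k}:B_G\to\Omega_F.$$
No word $\bv$ occurs infinitely often among the $\bv_n$, because $f_\bv\circ H$ is not constant. Hence $|\bv_n|\to\infty$. For any $z\in B_G$, \eqref{shrink} now gives $x=\lim f_{\bv_n}(H(z))\in A_F$.

\smallskip
\emph{{\rm(III)} implies {\rm(I)}.} Again it suffices to prove $A_G\subset A_F$. Let $\nu$ be the depth for $(F,V_F)$. Write an arbitrary $x\in A_G$ as $g_\bt(y)$ with $\bt\in\Lambda^M$ and $y\in A_G$. Apply $(G_{fin})$ to $\bt$ and the component of $V_G$ containing $y$. We get $\bu$, $k$ and a point $z\in V_F$ with
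$$x=f_\bu(z),\qquad x':=g_{\bt^k}(y)=f_{\bu^k}(z),\qquad |\bu|\ge|\bu^k|+1 .$$
Thus $A_G\subset V_F$. Moreover $x'\in A_G$, and $\nu(x)\ge\nu(x')+1$ by \eqref{depth}. So the minimum of $\nu$ on $A_G$ cannot be finite, and $A_G\subset A_F$ by \eqref{depth}. \qed

\subsection{Proof of Theorem \ref{t-symm}}\label{ss-symm}
Step 2 below is Levin's rescaling argument \cite{le90}. A reduction to it by passing to another periodic point appears in the work of Ji and Xie \cite{jx}; in Step 1 we make such a reduction by Schwarz's lemma.

By Koenigs' theorem \cite[Chapter II]{cg}, a holomorphic germ with a fixed point of multiplier $\lambda$, $0<|\lambda|<1$, is holomorphically conjugate to $z\mapsto\lambda z$. Hence each marked point of $W$ has arbitrarily small neighborhoods in $W$ with a holomorphic coordinate onto $B(0,2)$, in which the point is $0$ and
\begin{equation}\label{lin}
z\in K\iff\lambda z\in K .
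\end{equation}
We call such a neighborhood a chart.

Take pairwise different symmetries $H_n$ on $U$ converging to a non-constant map $H$. As $K$ has no isolated points, there is a marked point $a\in W$ with $H'(a)\ne0$. For large $n$ the $H_n$ are univalent on a fixed disk about $a$. By (B), the maps $h_n=H_{n+1}^{-1}\circ H_n$ are symmetries on a smaller disk and tend uniformly to the identity there. None of them is the identity, since $U$ is connected.

\smallskip
\emph{Step 1: we may assume that $h_n\to\id$ uniformly near a marked point $b\in W$, and that $h_n(b)\ne b$ for all $n$.}
If $h_n(a)\ne a$ infinitely often, take $b=a$ and pass to a subsequence. Otherwise, in a small chart at $a$, we have $h_n(0)=0$ for large $n$ and $\eps_n=\sup_{B(0,1)}|h_n-\id|\to0$. Pick a marked point $b\in B(0,1)\setminus\{0\}$. The fixed points of $h_n$ are isolated, so $h_n(\lambda^{k_n}b)\ne\lambda^{k_n}b$ for some $k_n\ge0$. Then
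$$\tilde h_n(z)=\lambda^{-k_n}h_n(\lambda^{k_n}z)$$
does not fix $b$. Schwarz's lemma for $h_n-\id$ gives $|\tilde h_n(z)-z|\le\eps_n|z|$ on $B(0,1)$. By \eqref{lin}, $\tilde h_n$ is a symmetry on $B(0,1)$ for large $n$. Replace $h_n$ by $\tilde h_n$.

\smallskip
\emph{Step 2.} Now work in a small chart at $b$, with $\lambda$ the multiplier at $b$. The set
$$X=\{z\in\C:\lambda^kz\in K\text{ for all large }k\}$$
satisfies $\lambda X=X$ and coincides with $K$ in $B(0,2)$, so it is closed. Since $0\ne h_n(0)\to0$, there are integers $k_n\to\infty$ with $|\lambda|<|\lambda^{-k_n}h_n(0)|\le1$. Along a subsequence, $\lambda^{-k_n}h_n(0)\to\tau\ne0$.

The maps $T_n(z)=\lambda^{-k_n}h_n(\lambda^{k_n}z)$ are defined on disks exhausting $\C$, and satisfy $T_n(z)\in X\iff z\in X$. Also $T_n'(z)=h_n'(\lambda^{k_n}z)\to1$ locally uniformly. Hence $T_n(z)\to z+\tau$ and, by (B), $T_n^{-1}(z)\to z-\tau$. It follows that $X+\tau=X$.

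The translations preserving $X$ form a closed subgroup of $\C$. It contains the non-zero elements $\lambda^k\tau\to0$, so it is not discrete and therefore contains a line through $0$. After a rotation of the chart, $X=\R+(X\cap i\R)$. Let $Q$ be the square $|\operatorname{Re}z|,|\operatorname{Im}z|<1/2$ in this chart. Then $z\mapsto z+1/2$ sends $\overline Q\cap K$ onto $[0,1]\times L$, where $L=X\cap i[-1/2,1/2]$ contains $0$. \qed

\end{document}
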